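# Spin glasses with weak random anisotropy: the crossover from Heisenberg to Ising

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising Edwards-Anderson model describes aging in Heisenberg alloys such as CuMn, but not their critical exponents. The measured γ is smaller than both the Heisenberg and the Ising value, and the inferred η has the wrong sign. This pattern has been considered incompatible with an ordinary crossover. We construct the field theory of the crossover for $m$-component spins in $6-\epsilon$ dimensions and find that it produces this very pattern. Anisotropy leaves one of the $m^2$ overlap components critical, with only a fraction $1/[m(2m-1)]$ of the Ising fixed-point coupling. The effective exponents therefore fall toward mean-field values before rising to the Ising ones. We obtain the universal crossover function at order $\epsilon$ and the two crossover exponents at order $\epsilon^3$. For large $m$, the fall is derived to all orders in the coupling.

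## I. Introduction

### A. The problem

Dahlberg *et al.* (2024) have reviewed the quantitative agreement between experiments on CuMn and simulations of the Ising Edwards-Anderson model. The comparison rests on universality: the alloy is nearly isotropic, but weak random anisotropy should drive it to the Ising class.

The critical exponents are the weak point of this argument. In three dimensions, simulations give $\gamma\approx6$ for Ising spins and $\gamma\approx3$ for Heisenberg spins, with $\eta<0$ in both cases. Experiments on AgMn give $\gamma=2.3\pm0.2$ (Lévy, 1988), and the canonical alloys have $\eta\approx0.4$–$0.5$ (Kawamura, 2010). No interpolation between the two models yields such numbers. This is one of the main arguments for the chirality scenario, which assigns the experiments to a third universality class.

Dahlberg *et al.* single out a field theory of the crossover, including the mixing of chirality and spin, as a central open problem. We develop that theory here.

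### B. Earlier work

The isotropic fixed points in $6-\epsilon$ dimensions go back to Harris, Lubensky, and Chen (1976) and Green (1985). The Ising one is now known to five loops (arXiv:2612.42102). Special anisotropies that preserve a unitary symmetry have their own fixed points (Europhys. Lett. **34**, 717, 1996).

Kotliar and Sompolinsky (1984) solved the mean-field model with Dzyaloshinskii-Moriya (DM) couplings and found the crossover to Ising behavior. Yeshurun and Sompolinsky (1986) and de Courtenay *et al.* (1986) observed it in gold-doped alloys. Simulations find Ising exponents for strong anisotropy and very large corrections for weak anisotropy (Martin-Mayor and Perez-Gaviro, 2011; Baity-Jesi *et al.*, 2014).

Nonmonotonic effective exponents are known in dipolar ferromagnets (Bruce, Kosterlitz, and Nelson, 1976) and near bicritical points (Seglar and Fisher, 1980). Our treatment of heavy modes is the standard one (Amit and Goldschmidt, 1978). We claim no novelty for the mean-field splitting of the masses, or for the relevance of anisotropy at lowest order. To our knowledge, the spin-glass crossover function, its dip, and the higher-order crossover exponents are new.

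### C. A glossary and the main results

Spins have $m\ge3$ components, and the dimension is $D=6-\epsilon$. We write $x=(T-T_\mathrm g)/\delta T$, where $T_\mathrm g$ is the transition temperature of the anisotropic system and $\delta T$ is the width of the crossover. The anisotropy tends to zero at fixed $x$.

The *effective exponent* of a susceptibility $\chi$ is $-\mathrm d\ln\chi/\mathrm d\ln x$. It is called $\gamma_0$ for the scalar overlap and $\gamma_\mathrm{nl}$ for the measured nonlinear susceptibility. Our results are the following.

1. On cooling toward $T_\mathrm g$, $\gamma_0$ passes through three values (Sec. IV):
$$
1+\frac{m\,\epsilon}{2m-1}\;\longrightarrow\;1+\frac{\epsilon}{m(2m-1)}\;\longrightarrow\;1+\epsilon . \tag{1}
$$
The first is the Heisenberg exponent and the last is the Ising one. For $m=3$ the coefficients of $\epsilon$ are $3/5$, $1/15$, and $1$.

2. The measured exponent $\gamma_\mathrm{nl}$ falls further, to $2/(1+\sqrt m)+O(\epsilon)$. The $\eta$ inferred from hyperscaling is positive over a wide range, although it is negative at both fixed points (Sec. IV).

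3. DM and pseudodipolar anisotropies have different crossover exponents, and DM is the more relevant near six dimensions (Sec. III).

4. For large $m$, the fall to mean-field behavior holds to all orders in the coupling (Sec. V).

The channel identities of Sec. II.B are exact in any dimension. The other results are derived in renormalized perturbation theory. We do not compute three-dimensional exponents.

## II. Preliminaries

### A. The model and its three overlap channels

Unit vectors $\vec S_i$ on a hypercubic lattice of $N$ sites interact through independent, centered Gaussian matrices:
$$
\mathcal H=-\sum_{\langle ij\rangle}\vec S_i\cdot\mathsf J_{ij}\vec S_j,\qquad
\overline{\mathsf J^{\mu\rho}\mathsf J^{\nu\sigma}}=(\mathbb I+g_-\mathbb O_-+g_+\mathbb O_+)_{\mu\nu,\rho\sigma}. \tag{2}
$$
Here $\mathbb I=\delta_{\mu\rho}\delta_{\nu\sigma}$, $\mathbb K=\delta_{\mu\nu}\delta_{\rho\sigma}$, $\mathbb X=\delta_{\mu\sigma}\delta_{\nu\rho}$, and
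$$
\mathbb O_-=\mathbb K-\mathbb X,\qquad \mathbb O_+=\mathbb K+\mathbb X-\tfrac2m\,\mathbb I . \tag{3}
$$
Thus $g_-$ is the variance of the antisymmetric (DM) coupling, and $g_+$ that of the symmetric traceless (pseudodipolar) one.

Two properties of $\mathbb O_s$, $s=\pm$, will be used repeatedly. It is traceless in $(\mu,\rho)$ and in $(\nu,\sigma)$. It is multiplied by $s$ when $\nu$ and $\sigma$ are exchanged.

The overlap of two replicas is the matrix $q_i^{\mu\nu}=S_i^{(1)\mu}S_i^{(2)\nu}$. It splits into three channels, with projectors $P_\ell$ and dimensions $d_\ell$, on which the $\mathbb O_s$ are diagonal:

| $\ell$ | matrices | $d_\ell$ | $\mathbb O_-$ | $\mathbb O_+$ |
|---|---|---|---|---|
| 0 | multiples of the identity | $1$ | $m-1$ | $m+1-2/m$ |
| 1 | antisymmetric | $m(m-1)/2$ | $1$ | $-1-2/m$ |
| 2 | symmetric traceless | $(m-1)(m+2)/2$ | $-1$ | $1-2/m$ |

### B. Exact relations

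Let $C_{ij}^{\mu\rho}=\langle S_i^\mu S_j^\rho\rangle$. The distribution of the couplings is rotation invariant, so
$$
\frac1N\sum_{ij}\overline{C_{ij}^{\mu\rho}C_{ij}^{\nu\sigma}}=\sum_\ell\chi_\ell\,(P_\ell)_{\mu\nu,\rho\sigma}. \tag{4}
$$
Each $\chi_\ell$ is a mean square of the total overlap in its channel, and is nonnegative. Put $a_\ell=N^{-1}\sum_{ij}\overline{|P_\ell C_{ij}|^2}\ge0$. Contracting Eq. (4) with $\mathbb K$, $\mathbb I$, and $\mathbb X$ gives
$$
m\chi_0=a_0+a_1+a_2,\qquad \chi_0+d_1\chi_1+d_2\chi_2=ma_0,\qquad \chi_0-d_1\chi_1+d_2\chi_2=a_0-a_1+a_2 .
$$
Solving,
$$
\chi_0-\chi_1=\frac{(m-2)a_1+ma_2}{m(m-1)},\qquad
\chi_0-\chi_2=\frac{(m+2)a_1+ma_2}{(m-1)(m+2)} . \tag{5}
$$
The scalar channel therefore always dominates. Without anisotropy, $a_1=a_2=0$ and the three susceptibilities coincide. Otherwise both other channels are suppressed, and
$$
\frac{m-2}{m}\le\frac{\chi_0-\chi_1}{\chi_0-\chi_2}\le\frac{m+2}{m}. \tag{6}
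$$

An experiment does not measure $\chi_0$. Apply a field $H$ along $z$ and write $z_i=S_i^z$. The distribution of the couplings is invariant under reversal of any one spin. In the averaged fourth cumulant of $\sum_i z_i$, only terms whose sites coincide in pairs survive. The magnetization per spin then obeys
$$
-\frac{T^3}{6}\,\partial_H^3\overline M\Big|_{H=0}=\chi_\mathrm{nl}-\frac1{2N}\sum_{ij}\overline{\langle z_i^2z_j^2\rangle_\mathrm c}+\text{on-site terms},
$$
where
$$
\chi_\mathrm{nl}=\frac1N\sum_{ij}\overline{\langle z_iz_j\rangle^2}=\frac{\chi_0+(m-1)\chi_2}{m}. \tag{7}
$$
The quadrupolar term is even in every replica. In the field theory it is a correlation of quadratic operators, and it stays finite near six dimensions. We therefore identify $\chi_\mathrm{nl}$ with the measured singularity.

Equation (7) implies
$$
\gamma_\mathrm{nl}=\gamma_0-\frac{\mathrm d}{\mathrm d\ln x}\ln\Big[1+(m-1)\frac{\chi_2}{\chi_0}\Big]. \tag{8}
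$$
Whenever $\chi_2/\chi_0$ goes from 1 far above the transition to 0 at $T_\mathrm g$, this gives the sum rule
$$
\int(\gamma_0-\gamma_\mathrm{nl})\,\mathrm d\ln x=\ln m . \tag{9}
$$

### C. The field theory

We introduce $n\to0$ replicas and matrix fields $Q^{ab}=(Q^{ba})^{\mathsf T}$, $a\neq b$. The disorder average couples neighboring overlaps through the tensor in Eq. (2). The usual Hubbard-Stratonovich expansion gives
$$
\mathcal L=\frac12\sum_{a<b}\Big[|\nabla Q^{ab}|^2+Q^{ab}\!\cdot(r\,\mathbb I-v_-\mathbb O_--v_+\mathbb O_+)\,Q^{ab}\Big]-w\!\!\sum_{a<b<c}\!\!\operatorname{tr}Q^{ab}Q^{bc}Q^{ca}, \tag{10}
$$
with $v_s\propto g_s$. The squared masses are $r_\ell=r_0+\Delta_\ell$, where $\Delta_0=0$ and
$$
\Delta_1=(m-2)v_-+(m+2)v_+,\qquad \Delta_2=m(v_-+v_+). \tag{11}
$$

Anisotropy also generates gradient and cubic terms, with coefficients of order $g$. Their scaling exponents are $O(\epsilon)$, while those of $v_s$ are $2+O(\epsilon)$. They are therefore still negligible at the crossover length when $g\to0$.

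Write the interaction as $-(w/6)\,d_{ijk}\varphi_i\varphi_j\varphi_k$ in orthonormal components, and let $u=w^2/(4\pi)^3$. Each field carries two strands, each with a replica label and a spin index. A vertex joins three strands with three distinct labels. A closed strand gives a factor $m$ and a sum over its allowed labels.

The bubble, the triangle, and the nonplanar two-loop vertex then have the group factors
$$
T_2=2(n-2)m,\qquad T_3=(n-3)m+1,\qquad T_5=6(n-3)m+2 . \tag{12}
$$
For $T_5$, the strands can be distributed between the two internal vertices in eight ways. Six of them leave one closed strand and two leave none.

For a cubic theory in minimal subtraction at scale $\Lambda$ (see Gracey, 2015),
$$
\Lambda\frac{\mathrm du}{\mathrm d\Lambda}=-\epsilon u+\frac{T_2-4T_3}{2}u^2+\frac{-11T_2^2+66T_2T_3-108T_3^2-72T_5}{72}u^3+\dots, \tag{13}
$$
and, at one loop, $\eta=T_2u/6$ and $1/\nu=2-\eta+T_2u$. At $n=0$, with $k=2m-1$, the isotropic fixed point is
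$$
u^*=\frac{\epsilon}{2k}+\frac{89m^2-420m+63}{144k^3}\,\epsilon^2+O(\epsilon^3). \tag{14}
$$
Its susceptibility exponent is $\gamma=1+2mu^*+O(\epsilon^2)$. The Ising theory is the case $m=1$.

## III. The crossover exponents

### A. The graphs that contribute

At the isotropic fixed point, $v_s$ grows with the correlation length as $\xi^{y_s}$. The two operators belong to different representations of the replicated rotation group, so they do not mix.

A mass term $\frac12M_{ij}\varphi_i\varphi_j$ is a cubic coupling with one leg frozen. Its renormalization therefore follows from the three-loop beta function for an arbitrary symmetric cubic coupling, given by Gracey, Jack, and Poole (2016). We write $y=2-\eta-V$, where $V$ collects the vertex graphs. Their group factors are defined by
$$
\begin{aligned}
\kappa_1M_{jk}&=M_{pq}\,d_{jpr}d_{kqr},\\
\kappa_2M_{jk}&=M_{pq}\,d_{pre}d_{qtf}\,d_{jrt}d_{kef},\\
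\kappa_3M_{jk}&=M_{pq}\,d_{pre}d_{jrf}\,d_{qtg}d_{kth}\,d_{egl}d_{fhl},\\
\kappa_4M_{jk}&=M_{pq}\,d_{pre}d_{jrf}\,d_{qtg}d_{kth}\,d_{ehl}d_{fgl},\\
\kappa_5M_{jk}&=M_{pq}\,d_{pre}d_{qtf}d_{efg}\,d_{jrh}d_{htl}d_{klg}.
\end{aligned} \tag{15}
$$

Any graph whose outermost skeleton is a triangle is proportional to $\kappa_1$, which vanishes for our operators, as shown below. The remaining graphs are listed with the labels and coefficients of Gracey, Jack, and Poole, where $\zeta_3=\zeta(3)$.

| graph | coefficient | group factor, summed over orientations |
|---|---|---|
| nonplanar vertex (2d) | $-1/2$ | $\kappa_2$ |
| the same with a self-energy (3p) | $11/144$ | $3T_2\kappa_2$ |
| the same with an outer vertex corrected (3q) | $-1/16$ | $(2T_3+\kappa_1)\kappa_2$ |
| the same with an inner vertex corrected (3r) | $\zeta_3-23/24$ | $T_3\kappa_2$ |
| first three-loop primitive (3t) | $-1$ | $\kappa_3$ |
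| second three-loop primitive (3u) | $1/3-\zeta_3$ | $\kappa_4+2\kappa_5$ |

For $\kappa_1=0$, therefore,
$$
V=-\tfrac12\kappa_2u^2+\Big\{\big[\tfrac{11}{48}T_2+(\zeta_3-\tfrac{13}{12})T_3\big]\kappa_2-\kappa_3+(\tfrac13-\zeta_3)(\kappa_4+2\kappa_5)\Big\}u^3 . \tag{16}
$$

The multiplicities can be checked by taking $M$ to be the identity and restoring the triangle graphs. This reproduces the $T_2^2T_3$, $T_2T_3^2$, and $T_2T_5$ terms of the three-loop mass anomalous dimension of Gracey (2015).

### B. The group factors

Let $M=\mathbb O_s$ act on the replica pair $ab$, with indices $p=(\mu\nu)$ and $q=(\rho\sigma)$. Since $M$ is traceless, a term vanishes if a strand leaving $M$ returns to it. All four strands must reach the external legs, which then carry the labels $ab$ as well. A term is *direct* if the legs receive $(\mu\nu)$ and $(\rho\sigma)$. It is *exchanged* if they receive $(\mu\sigma)$ and $(\rho\nu)$, in which case it acquires a factor $s$.

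*The factor $\kappa_1$.* The line $r$ carries either $a$ or $b$, and that strand returns to $M$. Hence $\kappa_1=0$.

*The factor $\kappa_2$.* If $r$ and $t$ both carry $a$, or both carry $b$, a strand returns. Otherwise they have labels $ac$ and $bc'$, in one of two orders, and can meet only if $c=c'$. This leaves one closed strand and an exchanged term. Hence $\kappa_2=sT_2$.

*The factors $\kappa_3$ and $\kappa_4$.* In $d_{pre}d_{jrf}$, one strand, $a$ or $b$, passes straight from $p$ to $j$. The lines $e$ and $f$ carry the other label and share a strand $c$. The same happens from $q$ to $k$, with a strand $c'$. There are two cases, each arising in two ways.

- Different replicas pass straight through. The last two vertices force $c=c'$, and both graphs give a direct term of total weight $T_2$.
- The same replica passes straight through, so that $c\ne c'$. In $\kappa_3$, the lines $e$ and $g$ meet and a strand returns. In $\kappa_4$, the line $e$ meets $h$, giving an exchanged term with two closed strands and total weight $2(n-2)(n-3)m^2$.

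*The factor $\kappa_5$.* No strand returns only if $e$ and $f$ have labels $ac$ and $bc$, in some order. Then $g$ has labels $ab$, and cannot share a vertex with the leg $k$.

In summary,
$$
\kappa_1=\kappa_5=0,\qquad\kappa_2=sT_2,\qquad\kappa_3=T_2,\qquad\kappa_4=T_2\,[1+s(n-3)m]. \tag{17}
$$

### C. The result

At $n=0$, Eqs. (16) and (17) give
$$
y_s=2-\eta-2sm\,u^2+4m\Big[s\Big(\frac{16m-13}{12}+\zeta_3\Big)-\frac23-\zeta_3\Big]u^3 .
$$
Inserting Eq. (14),
$$
\boxed{\,y_s=2-\eta-\frac{s\,m}{2k^2}\,\epsilon^2+\frac{m}{k^3}\Big[\frac{s\,(7m^2+294m-24)}{72k}-\frac13-\frac{1-s}{2}\zeta_3\Big]\epsilon^3+O(\epsilon^4)\,} \tag{18}
$$
where $\eta$ is the exponent of the isotropic model. For Heisenberg spins,
$$
y_-=2-\eta+0.060\,\epsilon^2-0.098\,\epsilon^3,\qquad y_+=2-\eta-0.060\,\epsilon^2+0.053\,\epsilon^3 .
$$

The crossover length scales as $g_s^{-1/y_s}$. Both $\delta T$ and the shift of $T_\mathrm g$ scale as $g_s^{1/(\nu y_s)}$. For small $\epsilon$ we have $y_->y_+$, so a weak anisotropy with any DM component becomes purely DM at the crossover length.

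## IV. The crossover function

### A. Two channels freeze

Let $G_\ell=1/(p^2+r_\ell)$. The propagator is $G=G_{\mathbb I}\mathbb I+G_{\mathbb K}\mathbb K+G_{\mathbb X}\mathbb X$, with
$$
G_{\mathbb I}=\tfrac12(G_2+G_1),\qquad G_{\mathbb X}=\tfrac12(G_2-G_1),\qquad G_{\mathbb K}=(G_0-G_2)/m .
$$
The one-loop self-energy at zero momentum is $(n-2)w^2$ times the momentum integral of
$$
\sum_{\lambda\tau}G_{\mu\lambda,\rho\tau}G_{\lambda\nu,\tau\sigma}
=\big[mG_{\mathbb I}^2+2G_{\mathbb I}(G_{\mathbb K}+G_{\mathbb X})\big]\mathbb I+(G_{\mathbb K}^2+G_{\mathbb X}^2)\,\mathbb K+2G_{\mathbb K}G_{\mathbb X}\,\mathbb X .
$$
In channels 0 and 2, respectively, this tensor has the eigenvalues
$$
\frac1m\sum_\ell d_\ell G_\ell^2,\qquad
\frac{(m+4)(m-2)}{4m}G_2^2+\frac m2G_1G_2+\frac{m-2}{4}G_1^2+\frac2mG_0G_2 . \tag{19}
$$

We renormalize at $\Lambda^2=\Delta_2$ and take this as the unit of squared mass. We normalize $\delta T$ so that $r_\ell=x+\Delta_\ell$ inside the loop. The subtracted integral of $G_\ell G_{\ell'}$ is $B_{\ell\ell'}/(4\pi)^3$, where
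$$
B_{\ell\ell'}(x)=\int_0^1\mathrm d\alpha\;\bar r\,(\ln\bar r-1),\qquad\bar r=x+\alpha\Delta_\ell+(1-\alpha)\Delta_{\ell'} .
$$
After absorbing the shift of $T_\mathrm g$, and up to a common normalization,
$$
\chi_0^{-1}=x+2u^*A_0(x),\qquad\chi_2^{-1}=1+x+2u^*A_2(x), \tag{20}
$$
with
$$
\begin{aligned}
A_0&=\frac1m\sum_\ell d_\ell\,[B_{\ell\ell}(x)-B_{\ell\ell}(0)],\\
A_2&=\frac{(m+4)(m-2)}{4m}B_{22}+\frac m2B_{12}+\frac{m-2}{4}B_{11}+\frac2mB_{02}-\frac1m\sum_\ell d_\ell B_{\ell\ell}(0).
\end{aligned}
$$

Define
$$
\mathcal N=m(2m-1),\qquad h(z)=1-\frac{\ln(1+z)}{z}.
$$
Differentiating $\chi_0$ gives
$$
\gamma_0=1+\frac{\epsilon}{\mathcal N}\big[1+d_1h(x/\Delta_1)+d_2h(x/\Delta_2)\big]+O(\epsilon^2\ln x). \tag{21}
$$
The function $h$ increases from 0 to 1. For large $x$, all $m^2$ components contribute and we recover the Heisenberg exponent. For small $x$, only one contributes, and the correction to mean-field theory is reduced by a factor $m^2$.

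### B. The slow approach to Ising behavior

For $x\ll1$, channels 1 and 2 can be integrated out. Their matrices are traceless, so no vertex joins one heavy field to two light ones. Heavy loops change the parameters of the light field by relative amounts $O(\epsilon)$, and otherwise generate irrelevant operators.

The symmetries of the light field are replica permutations and the reversal of each replica. They allow only the Ising Lagrangian. Substituting $Q^{ab}=q^{ab}\,\mathbb 1/\sqrt m$ in Eq. (10) shows that its coupling is $w/\sqrt m$. The Ising flow thus starts from
$$
u=\frac{u^*}{m}=\frac{1}{\mathcal N}\cdot\frac\epsilon2 , \tag{22}
$$
while its fixed point is at $u=\epsilon/2$.

This mismatch is the origin of the effect. For Heisenberg spins, the flow restarts at one fifteenth of the fixed-point coupling, close to the Gaussian theory. In a three-component ferromagnet the corresponding fraction is $9/11$.

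Put $f=2u/\epsilon$. Equation (13) with $m=1$ becomes $\Lambda\,\mathrm df/\mathrm d\Lambda=-\epsilon f(1-f)$ at leading order. Its solution is
$$
1/f-1=(\mathcal N-1)\Lambda^\epsilon .
$$
We stop the flow at the inverse correlation length, where $\Lambda^2=x^{1+O(\epsilon)}$. The effective exponent is then $(2-\eta)\nu$ evaluated at the running coupling, namely $1+\epsilon f+O(\epsilon^2)$.

This result agrees with Eq. (21) in the common range $1\ll\ln(1/x)\ll1/\epsilon$. Combining them,
$$
\boxed{\;\gamma_0(x)=1+\epsilon f(x)+\frac{\epsilon}{\mathcal N}\big[d_1h(x/\Delta_1)+d_2h(x/\Delta_2)\big],\qquad
f(x)=\frac{1}{1+(\mathcal N-1)\big(\frac{x}{1+x}\big)^{\epsilon/2}}\;} \tag{23}
$$

The error is $O(\epsilon^2)$ uniformly in $x$. At small $x$, the flow has summed the powers of $\epsilon\ln x$. At large $x$, such logarithms multiply terms that decay as a power of $x$. Apart from the scale of $x$, the function depends only on $m$ and on $\Delta_1/\Delta_2$. This ratio is $(m-2)/m$ for DM anisotropy and $(m+2)/m$ for pseudodipolar anisotropy.

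Equation (23) establishes the sequence (1). Its minimum lies at $x=O(\epsilon)$ and equals $1+\epsilon/\mathcal N+O(\epsilon^2\ln\epsilon)$.

The exponent regains its *Heisenberg* value only when $f=m/(2m-1)$. Since $\mathcal N-1=(2m+1)(m-1)$, this requires
$$
x^{\epsilon/2}\simeq\frac1{m(2m+1)} . \tag{24}
$$
For $m=3$, the correlation length must exceed the crossover length by a factor of order $21^{1/\epsilon}$. Throughout that range, $\gamma_0$ lies below both fixed-point values.

### C. What an experiment sees

Equations (8), (20), and (23) determine the measured exponent at order $\epsilon$. At order zero,
$$
\gamma_\mathrm{nl}=1-\frac{(m-1)\,x}{(1+x)(1+mx)},\qquad\min_x\gamma_\mathrm{nl}=\frac{2}{1+\sqrt m}\quad\text{at }x=m^{-1/2}. \tag{25}
$$
The measured exponent thus drops even below its mean-field value. The area of this additional dip is fixed by Eq. (9).

From Eq. (20), the first correction is $2u^*xR'(x)$, where
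$$
R=\frac{(1+x)^2A_0+(m-1)x^2A_2}{x(1+x)(1+mx)} .
$$
Take $m=3$ and DM anisotropy, so that $\Delta_1=1/3$. At $x=3^{-1/2}$,
$$
A_0=-0.3586,\quad A_0'=0.4829,\quad A_2=-0.4580,\quad A_2'=0.5756 ,
$$
and hence $xR'=0.82$. Therefore
$$
\min_x\gamma_\mathrm{nl}=0.732+0.16\,\epsilon+O(\epsilon^2), \tag{26}
$$
to be compared with $1+0.6\epsilon$ for Heisenberg spins and $1+\epsilon$ for Ising spins.

We turn to $\eta$. It is commonly inferred from $\beta$ and $\gamma$ through hyperscaling,
$$
\eta_\mathrm{app}=2-\frac{D\gamma}{2\beta+\gamma},
$$
with $\beta$ obtained from $\partial_H^5M\sim x^{-2\gamma-\beta}$.

For $x\ll1$, this susceptibility is proportional to $\chi_0^3\,\Gamma^{(3)}$, where $\Gamma^{(3)}$ is the cubic vertex of the light field. The triangle graph gives $\mathrm d\ln\Gamma^{(3)}/\mathrm d\ln\Lambda=-T_3u=2u$. Hence $\mathrm d\ln\Gamma^{(3)}/\mathrm d\ln x=u$ and $\beta=\gamma-u$. To order $\epsilon$,
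$$
\gamma=1+\epsilon f,\qquad\beta=1+\frac{\epsilon f}{2},\qquad\eta_\mathrm{app}=\frac\epsilon3\,(1-2f). \tag{27}
$$

At $f=1$ we recover the Ising value $-\epsilon/3$. But $\eta_\mathrm{app}$ is *positive* as long as $f<1/2$, that is, down to $x^{\epsilon/2}\simeq1/(\mathcal N-1)$. For $m=3$ it starts at $+13\epsilon/45$.

The true running anomalous dimension, $-\epsilon f/3$, remains negative. The apparent change of sign comes from applying hyperscaling before the coupling has reached its fixed point.

### D. The chirality

That anisotropy mixes chirality with spin is the "recoupling" of Kawamura (2010). In the present theory it takes a simple form. For $m=3$, the leading operator with the symmetry of the chiral overlap is $\det Q^{ab}$. With $Q_\ell=P_\ell Q$,
$$
\det Q=\frac{q^3}{3\sqrt3}+\frac{q}{2\sqrt3}\big(|Q_1|^2-|Q_2|^2\big)+\det(Q_1+Q_2).
$$
Contracting two fields gives $\det Q\to c\,q$, where
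$$
c=\frac1{2\sqrt3}\int\!\frac{\mathrm d^Dp}{(2\pi)^D}\,(2G_0+3G_1-5G_2). \tag{28}
$$

The coefficient vanishes in the isotropic model. To first order in the anisotropy it is proportional to $\operatorname{tr}[\mathbb O_-(v_-\mathbb O_-+v_+\mathbb O_+)]=12v_-$. The mixing is thus linear in the DM variance and at least quadratic in the pseudodipolar one.

For $x\ll1$, the divergent part of the chiral susceptibility is $c^2\chi_0$. It shows the same depressed exponent as the spins, without any separate chiral fixed point.

## V. Beyond the ε expansion: many components

One may ask whether the dip is an artifact of the one-loop approximation. To answer this, take $m\to\infty$ in Eq. (10) at fixed $mw^2$ and fixed $\Delta=m(v_-+v_+)$.

Up to corrections of order $1/m$, the anisotropy lowers only $r_0$, by $\Delta$. It is a double-trace perturbation of a planar theory, a situation familiar from other contexts (Gubser and Klebanov, 2003). The propagator is
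$$
G_2\,\mathbb I+(G_0-G_2)\,\mathbb K/m .
$$

Consider a connected vacuum graph with $\mathcal V$ vertices and $3\mathcal V/2$ lines, of which $K$ are of type $\mathbb K$. For the spin indices, a $\mathbb K$ line acts as a deleted line. Suppose that deleting all of them leaves $\mathcal C$ components. By Euler's formula, the number of closed strands is at most $2\mathcal C+\mathcal V/2-K$. The replica sums do not depend on $m$. The weight of the graph is therefore at most of order
$$
m^{-\mathcal V/2}\;m^{-K}\;m^{2\mathcal C+\mathcal V/2-K}=m^{2(\mathcal C-K)} . \tag{29}
$$

We always have $\mathcal C-K\le1$, with equality only if every $\mathbb K$ line is a bridge. Apply this count to a self-energy graph, closed with the projector of any channel. Such a graph has no bridges, so internal $\mathbb K$ lines suppress it by at least $m^{-2}$.

At leading order in $1/m$, and to all orders in $w$, every channel thus has the self-energy of the isotropic theory:
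$$
\chi_1=\chi_2=\chi_\mathrm H(T),\qquad\chi_0^{-1}=\chi_\mathrm H^{-1}(T)-\Delta . \tag{30}
$$

Now take any dimension in which the isotropic planar theory has a continuous transition, with $\chi_\mathrm H\propto(T-T_\mathrm H)^{-\gamma_\mathrm H}$. Then $T_\mathrm g-T_\mathrm H\propto\Delta^{1/\gamma_\mathrm H}$, which means $y_\pm=2-\eta$. This agrees with Eq. (18), whose corrections are $O(1/m)$. Choosing $\delta T=T_\mathrm g-T_\mathrm H$, we obtain
$$
\gamma_0(x)=\gamma_\mathrm H\,\frac{x\,(1+x)^{\gamma_\mathrm H-1}}{(1+x)^{\gamma_\mathrm H}-1}. \tag{31}
$$

On cooling, this exponent goes from $\gamma_\mathrm H$ to exactly 1, however large $\gamma_\mathrm H$ may be. Loops of the scalar channel have relative size $m^{-2}x^{-(6-D)/2}$. Ising behavior is therefore confined to $x\lesssim m^{-4/(6-D)}$.

The two calculations can be compared where both apply.

- Expanding Eq. (31) with $\gamma_\mathrm H=1+\epsilon/2$ gives $1+\frac\epsilon2h(x)$, which is the large-$m$ limit of Eq. (21).
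- The boundary of the Ising region agrees with Eq. (24).
- For $1/m\ll x\ll1$, Eqs. (7) and (30) give $\gamma_\mathrm{nl}\simeq\gamma_\mathrm Hx+1/(m\gamma_\mathrm Hx)$. Its minimum is $2/\sqrt m$, as in Eq. (25).

## VI. Issues for future investigations

*Three dimensions.* Neither expansion is controlled at $D=m=3$, and we have not derived the value $\gamma=2.3$. Nor have we excluded spin-chirality decoupling in the three-dimensional isotropic model. What we have shown is that a small $\gamma$ and a positive apparent $\eta$ do not, by themselves, indicate a new universality class.

*A test in simulations.* The three $\chi_\ell$ can be measured separately, and must obey Eqs. (5) and (6). If the present mechanism operates in three dimensions, $\gamma_0$ should have a minimum after $\chi_2$ separates from $\chi_0$. Comparisons with experiment should use the combination (7). The deficit in Eq. (9), if spread over one decade in $T-T_\mathrm g$, lowers a fitted exponent by $\ln3/\ln10\approx0.48$.

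*A test in experiments.* Doping with gold increases the DM coupling and hence $\delta T$. In a fixed window of $T-T_\mathrm g$, increasing the doping sweeps $x$ downward. Starting from a sufficiently isotropic sample, the fitted exponent should first decrease and then increase.

*Aging.* Equations (5) and (6) use only rotation covariance. They also hold at every waiting time after a quench from a random configuration. The crossover function below $T_\mathrm g$ remains to be computed.

## VII. Summary and conclusions

We have constructed the crossover from Heisenberg to Ising spin-glass criticality near six dimensions. It is governed by two anisotropy exponents, Eq. (18), and by a universal function, Eq. (23).

The effective exponents do not interpolate between the two fixed points. Anisotropy first removes all but one of the fluctuating overlap components, and the survivor is left weakly coupled. In the resulting range, $\gamma$ lies below both limiting values and the inferred $\eta$ is positive. These are the two anomalies found in the canonical alloys, and here they occur in a system whose asymptotic behavior is Ising.
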